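\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zz}{\Z_{\geq 0}}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\title{The $(k,l)$-Euler theorem and the combinatorics of toggles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(k,l)$-lecture hall and $(k,l)$-Euler theorems, found by Bousquet-M\'elou and Eriksson in 1997, count sequences whose consecutive parts obey ratio conditions. In 2008, Savage and Yee proved the case $k=l$ with an insertion algorithm. In 2021, Konan extended the algorithm to all $kl\geq 4$. Using numeration systems, he proved that it is bijective and that it agrees with the recursive bijection of Bousquet-M\'elou and Eriksson.

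We give a short proof of Konan's theorem, for all $kl\geq 4$ at once and without numeration systems. The insertion map turns out to be an evident bijection followed by a product of involutions, each of which changes a single entry. The recursive bijection is the same product with commuting factors reordered. This answers Savage's request for an easier proof that the Savage--Yee map is a bijection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\la=(\la_1,\la_2,\ldots)$ be a sequence of non-negative integers with finitely many non-zero terms. Its \emph{odd} and \emph{even weights} are
$$|\la|_o=\la_1+\la_3+\cdots,\qquad |\la|_e=\la_2+\la_4+\cdots.$$
Euler showed that an integer has as many partitions into distinct parts as into odd parts. Bousquet-M\'elou and Eriksson found a finite form of this result, the lecture hall theorem \cite{BME1}, and then placed both results in a two-parameter family \cite{BME2}.

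Fix positive integers $k,l$ with $kl\geq 4$. Put $c_r=l$ for $r$ odd and $c_r=k$ for $r$ even. The \emph{$(k,l)$-sequence} $(a_r)_{r\in\Z}$ is given by
\begin{equation}\label{eq:a}
a_0=0,\qquad a_1=1,\qquad a_{r+1}+a_{r-1}=c_ra_r .
\end{equation}
We write $(a'_r)$ for the $(l,k)$-sequence. Three families of objects are involved.
\begin{enumerate}
\item The set $\LL_n$ of \textbf{$(k,l)$-lecture hall partitions} consists of the $\la\in\Z^n$ with
$$0\leq \frac{\la_1}{a_1}\leq\frac{\la_2}{a_2}\leq\cdots\leq\frac{\la_n}{a_n}.$$
\item Put $\omega=\frac12\bigl(1+\sqrt{1-4/(kl)}\bigr)$ and $\theta_r=c_r\omega$. The set $\LL^{(k,l)}$ of \textbf{$(k,l)$-Euler partitions} consists of the finitely supported sequences of non-negative integers with
$$\la_r>\theta_r\la_{r+1}\quad\text{whenever }\la_{r+1}>0 .$$
\item For $n\in\{1,2,\ldots\}\cup\{\infty\}$, define vectors
$$\beta_i=\begin{cases}(a_i,a'_{i-1})&\text{if $n$ is even or $\infty$,}\\ (a'_i,a_{i-1})&\text{if $n$ is odd.}\end{cases}$$
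The set $\BB_n$ consists of the finite multisets of \textbf{parts} $\beta_i$ with $1\leq i\leq n$. We identify a multiset with its sequence of multiplicities $m=(m_1,m_2,\ldots)$.
\end{enumerate}
The integer parts $b_i$ of \cite{K} are the coordinate sums of the $\beta_i$. For $k=l=2$ they are the odd numbers, and $\LL^{(2,2)}$ is the set of partitions into distinct parts. The next two identities go back to \cite{BME2}; see also \cite{CSS} for the pairs $(1,4)$ and $(4,1)$.

\begin{theo}[The $(k,l)$-lecture hall theorem]\label{theo:fin}
For $n\geq1$,
$$\sum_{\la\in\LL_n}p^{|\la|_o}q^{|\la|_e}=
\begin{cases}
\prod_{i=1}^n\bigl(1-p^{a'_{i-1}}q^{a_i}\bigr)^{-1}&\text{if $n$ is even,}\\[1mm]
\prod_{i=1}^n\bigl(1-p^{a'_{i}}q^{a_{i-1}}\bigr)^{-1}&\text{if $n$ is odd.}
\end{cases}$$
\end{theo}

\begin{theo}[The $(k,l)$-Euler theorem]\label{theo:inf}
We have
$$\sum_{\la\in\LL^{(k,l)}}p^{|\la|_o}q^{|\la|_e}=\prod_{i\geq1}\bigl(1-p^{a_i}q^{a'_{i-1}}\bigr)^{-1}.$$
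\end{theo}

The original proof of Theorem~\ref{theo:fin} is a short induction on $n$, which yields a recursive bijection $\Lambda_n$. Direct bijections have been much harder to justify. Building on \cite{Y}, Savage and Yee \cite{SY} gave an insertion algorithm for $k=l$, which reduces to Sylvester's bijection in the case of Euler's theorem. Their proof encodes integers by words. In \cite[Section 6]{S}, Savage asked for an easier proof, and pointed to the inequality between $\la_2$ and $\la_3$ as the main difficulty. She also observed that the finite version of the algorithm seems to agree with the recursive bijection. (For $k=l=2$ many other bijections are known; see \cite{S} and the recent paper \cite{WZ}.)

Konan \cite{K} defined insertion maps $\Phi_n$ and $\Phi^{(k,l)}$ for all $kl\geq4$, as well as a recursive step $\Psi$ for Euler partitions. We recall them in Sections~\ref{sec:bij} and~\ref{sec:equiv}. His main results are as follows.

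\begin{theo}[{Konan \cite[Sections 5--8]{K}}]\label{theo:main}
Let $kl\geq4$ and $n\geq1$.
\begin{enumerate}
\item The map $\Phi_n$ is a bijection from $\BB_n$ to $\LL_n$, and $\la=\Phi_n(m)$ satisfies
$$(\la_n+\la_{n-2}+\cdots,\ \la_{n-1}+\la_{n-3}+\cdots)=\sum_i m_i\beta_i .$$
\item The map $\Phi^{(k,l)}$ is a bijection from $\BB_\infty$ to $\LL^{(k,l)}$, and $\la=\Phi^{(k,l)}(m)$ satisfies $(|\la|_o,|\la|_e)=\sum_i m_i\beta_i$.
\item We have $\Phi_n=\Lambda_n$.
\item The map $\Psi$ is a bijection from $\LL^{(k,l)}$ to $\LL^{(l,k)}\times\Zz$, and
$$\Psi\bigl(\Phi^{(k,l)}(m_1,m_2,\ldots)\bigr)=\bigl(\Phi^{(l,k)}(m_2,m_3,\ldots),\,m_1\bigr).$$
\end{enumerate}
\end{theo}

Statements (1) and (2) contain Theorems~\ref{theo:fin} and~\ref{theo:inf}. The proof in \cite{K} develops a theory of admissible words for each of the cases $k,l\geq2$, $(k,1)$ and $(1,k)$. It applies each theory for $n$ even, odd and infinite, and then obtains (3) and (4) by further double inductions.

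Our aim is to prove all of Theorem~\ref{theo:main} without words. We follow a single integer through the algorithm and see that it is the remainder in a Euclidean division (Lemma~\ref{lem:div}). One induction turns this into a product formula for $\Phi_n$ (Theorem~\ref{theo:prod}). Every factor is visibly a bijection, which gives (1). Reordering the factors gives (3), and letting $n$ grow gives (2) and (4).

No outside result is used, but several ingredients are borrowed. The reflection of an entry between its two bounds, and identity \eqref{eq:round}, come from the proof in \cite{BME2}, as outlined in \cite[Section 5]{S}. Proposition~\ref{prop:seq} collects known facts, which can be found in \cite[Section 2]{K}. Writing a map as a product of one-entry involutions and reordering them is a familiar technique for tableaux and posets \cite{KB,EP}, and we take the word \emph{toggle} from that subject. What is new, to our knowledge, is that the insertion algorithm is such a product.

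Section~\ref{sec:prem} sets up the tools and Section~\ref{sec:bij} describes the maps. Section~\ref{sec:pass} analyses the insertion into one pair of entries. Statements (1) and (2) are proved in Sections~\ref{sec:fin} and~\ref{sec:inf}, and statements (3) and (4) in Section~\ref{sec:equiv}. The two lemmas and the two propositions are proved in the appendices.

\section{Preliminary}\label{sec:prem}

\subsection{Properties of $(k,l)$-sequences}
For $N\geq1$, define the linear form $D_N(X,Y)=a_{N-1}X-a_NY$.

\begin{prop}\label{prop:seq}\leavevmode
\begin{enumerate}
\item For $r\geq1$ we have $a_r>0$ and $a_{r+1}/a_r>\theta_r$, and $a_{r+1}/a_r-\theta_r\to0$ as $r\to\infty$.
\item For $r\geq0$ we have $a_{r+2}>a_r$. If $k,l\geq2$, then also $a_{r+1}>a_r$.
\item If $N\equiv n\pmod 2$, where $n=\infty$ counts as even, then for all $i$,
\begin{equation}\label{eq:beta}
\beta_{i+1}+\beta_{i-1}=c_{N-i}\,\beta_i\qquad\text{and}\qquad D_N(\beta_i)=a_{N-i}.
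\end{equation}
\end{enumerate}
\end{prop}

Note that $\beta_0=(0,-1)$ and $\beta_1=(1,0)$. We call the index $i$ \textbf{split} if $c_{N-i}=1$, so that
$$\beta_i=\beta_{i+1}+\beta_{i-1}.$$
If $k,l\geq2$, no index is split. Otherwise exactly one of any two consecutive indices is split.

\subsection{Tools and notations}
For $z\in\Z$, put $\lo_1(z)=0$ and
$$\lo_r(z)=\left\lceil\frac{a_r}{a_{r-1}}z\right\rceil\quad(r\geq2),\qquad
\hi_r(z)=\left\lfloor\frac{a_r}{a_{r+1}}z\right\rfloor\quad(r\geq0).$$
If two real numbers $u,v$ have an integer sum, then $\lceil u\rceil+\lfloor v\rfloor=u+v$. So \eqref{eq:a} gives
\begin{equation}\label{eq:round}
\lo_{r+1}(z)+\hi_{r-1}(z)=c_rz\qquad(r\geq1).
\end{equation}

We give every lecture hall partition an extra entry $0$ in position $0$. A sequence $x\in\Z^n$ then lies in $\LL_n$ if and only if $x_r\geq\lo_r(x_{r-1})$ for $1\leq r\leq n$. Hence the recursion
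\begin{equation}\label{eq:S}
x_r=\lo_r(x_{r-1})+m_{n+1-r}\qquad(1\leq r\leq n)
\end{equation}
defines a bijection $S_n\colon m\mapsto x$ from $\BB_n$ to $\LL_n$.

Let $x\in\LL_n$ and $1\leq r<n$. When the other entries are fixed, the possible values of $x_r$ are the integers from $\lo_r(x_{r-1})$ to $\hi_r(x_{r+1})$. The \textbf{toggle} $t_r$ reverses this interval:
$$t_r\colon\quad x_r\longmapsto \lo_r(x_{r-1})+\hi_r(x_{r+1})-x_r .$$
It is an involution of $\LL_n$, and $t_rt_s=t_st_r$ when $|r-s|\geq2$. Composing from right to left, we put
$$\pi_r=t_r\cdots t_2t_1,\qquad W_n=\cdots\pi_{n-6}\,\pi_{n-4}\,\pi_{n-2},$$
where $\pi_r$ is the identity for $r\leq0$.

\section{Bijections}\label{sec:bij}

We restate the nine algorithms of \cite[Section 3]{K} in a common notation.

\subsection{Insertion into one pair}
A \textbf{pass} has a level $N$. It is $\infty$ if $n=\infty$, and otherwise a positive integer with $N\equiv n \pmod 2$. The pass receives a multiset in $\BB_N$, and starts with the vector $P=(0,0)$ and an empty \emph{store}. A vector $(X,Y)$ is \emph{allowed} if
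$$D_N(X,Y)\geq0\quad(N<\infty),\qquad\qquad X>\theta_1Y\quad(N=\infty).$$
For $g<h$, the \emph{move} $M(h,g)$ replaces $P$ by $P+\beta_h-\beta_g$ if this vector is allowed, and we then say that the move \emph{carries}. Otherwise it replaces $P$ by $P+\beta_h$.

The parts are inserted in order of decreasing index. If $i=1$ or $i=N$, a part $\beta_i$ is simply added to $P$. For $1<i<N$ it is inserted as follows.
\begin{enumerate}
\item[(a)] If $k,l\geq2$, or if $i=2$ and $1$ is split, do $M(i,i-1)$. If the move carries, store $\beta_{i-1}$.
\item[(b)] If $i$ is split, do $M(i+1,i-1)$. Store one part $\beta_{i-1}$, or two if the move carries.
\item[(c)] If $i-1$ is split and $i\geq3$, do $M(i,i-2)$. If the move carries and another $\beta_i$ is waiting, remove that part too and store $\beta_{i-1}$. If it carries and no other $\beta_i$ is waiting, store $\beta_{i-2}$.
\end{enumerate}
Exactly one rule applies to each $i$. By the definition of a split index, every rule has the following property:
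\begin{equation}\label{eq:cons}
P+(\text{sum of the stored parts})+(\text{sum of the waiting parts})\quad\text{does not change.}
\end{equation}
A stored part has a smaller index than the part that produced it. In particular, its index is at most $N-2$.

\subsection{The maps $\Phi_n$ and $\Phi^{(k,l)}$}
To compute $\la=\Phi_n(m)$, run passes of levels $n,n-2,\ldots$, down to $2$ or $1$. The first pass receives $m$, and each later pass receives the store of the previous one. The final vector of the pass of level $N$ is $(\la_N,\la_{N-1})$. A pass of level $1$ receives only parts $\beta_1$, so it gives $\la_0=0$.

To compute $\la=\Phi^{(k,l)}(m)$, do the same with passes of level $\infty$, and let $(\la_{2j-1},\la_{2j})$ be the final vector of the $j$th pass. The largest index drops at each pass, so only finitely many passes receive a part.

In both cases \eqref{eq:cons} shows that the final vectors add up to $\sum_i m_i\beta_i$. This proves the two weight formulas in Theorem~\ref{theo:main}.

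\begin{rem}
Here is the dictionary with \cite{K}. The split indices are the odd ones for his parts $b_i^{(k,1)}$, and the even ones for his parts $b_i^{(1,k)}$. For $N=\infty$, our $\theta_1$ is his $s_0^{(k,l)}$, and our carry conditions are those of \cite[Remark 3.1]{K}. For $N<\infty$, by \eqref{eq:beta}, the move $M(h,g)$ carries if and only if
$$D_N(P)\geq a_{N-g}-a_{N-h},$$
which is the form he uses. For $M(2,1)$ with $1$ split, the right side equals $a_N$. (In \cite[Section 3.3.3]{K} this last condition is misprinted with superscripts $(k,1)$ in place of $(1,k)$.) He treats $i=N$ separately only when $N$ is split. In the other cases his test fails for $i=N$, because $D_N(P)=0$, so his rule also just adds $\beta_N$.

For $k=l$, Savage and Yee send each stored part to the next pair immediately. Each pair still receives the same parts in the same order, so their map is $\Phi^{(l,l)}$.
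\end{rem}

\begin{ex}\label{ex:run}
Following \cite{K}, take $(k,l)=(1,6)$, $n=7$ and $m=(2,5,2,3,0,5,0)$. Then $(a_1,\ldots,a_7)=(1,6,5,24,19,90,71)$, and the odd indices are split. The first pass runs as follows.
$$\begin{array}{|c|c|c|c|c|c|}
\hline
\text{parts}&\text{rule}&\text{move}&\text{values of }D_7(P)&P\text{ at the end}&\text{stored}\\
\hline
5\times\beta_6=(15,19)&\text{(c)}&M(6,4)&1,2,3,4,0&(71,90)&\beta_4\\
3\times\beta_4=(4,5)&\text{(c)}&M(4,2)&5,10,15&(83,105)&\\
2\times\beta_3=(5,6)&\text{(b)}&M(4,2)&1,6&(90,114)&3\times\beta_2\\
5\times\beta_2=(1,1)&\text{(a)}&M(2,1)&25,44,63,82,11&(94,119)&\beta_1\\
2\times\beta_1=(1,0)&&&&(96,119)&\\
\hline
\end{array}$$
The second pass ends with $P=(8,8)$ and stores nothing. Thus $\Phi_7(m)=(0,0,0,8,8,119,96)$.
\end{ex}

\section{Combinatorics of a pass}\label{sec:pass}

Consider a pass of finite level $N\geq2$ that receives $m$ and stores $m'$. Write $D=D_N$ and $d_i=D(\beta_i)=a_{N-i}$. For $2\leq i\leq N+1$, put
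$$Q_i=\sum_{h=i}^N\bigl(m_h\beta_h-m'_{h-1}\beta_{h-1}\bigr),$$
where $m'_{N-1}=0$. Apart from \eqref{eq:cons}, the next lemma is all that we need to know about rules (a)--(c) at a finite level.

\begin{lem}\label{lem:div}
For $2\leq i\leq N$ we have $0\leq D(Q_i)<d_{i-1}$.
\end{lem}

In other words, $m'_{i-1}$ and $D(Q_i)$ are the quotient and the remainder of $D(Q_{i+1})+m_id_i$ on division by $d_{i-1}$. So the three rules have the same outcome as a single one: add all the parts $\beta_i$ to $P$, then move as many parts $\beta_{i-1}$ from $P$ to the store as possible while keeping $P$ allowed.

When $Q_i$ is expressed in terms of $\beta_i$ and $\beta_{i-1}$, each of these divisions becomes a toggle.

\begin{prop}\label{prop:pass}
Let $x=S_N(m)$. The pass ends with $P=(x_N,x_{N-1})$, and
$$\pi_{N-2}(x)=\bigl(S_{N-2}(m'),\,x_{N-1},\,x_N\bigr).$$
\end{prop}

\section{Well-definedness of $\Phi_n$}\label{sec:fin}

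\begin{theo}\label{theo:prod}
For $n\geq1$ we have $\Phi_n=W_n\circ S_n$.
\end{theo}

\begin{proof}
For $n=1$ both sides send $(m_1)$ to $(m_1)$. For $n=0$ we regard both sides as giving the empty sequence. Let $n\geq2$, let $x=S_n(m)$, and let $m'$ be the store of the first pass. The toggles in $W_{n-2}$ neither read nor change positions $n-1$ and $n$. So Proposition~\ref{prop:pass} and induction give
$$\Phi_n(m)=\bigl(\Phi_{n-2}(m'),x_{n-1},x_n\bigr)=W_{n-2}\bigl(S_{n-2}(m'),x_{n-1},x_n\bigr)=W_{n-2}\,\pi_{n-2}(x)=W_n(x).$$
This completes the induction.
\end{proof}

The map $S_n$ is a bijection from $\BB_n$ to $\LL_n$, and $W_n$ is a product of involutions of $\LL_n$. This proves Theorem~\ref{theo:main}(1).

\begin{ex}
For the data of Example~\ref{ex:run},
$$S_7(m)=(0,5,5,27,24,119,96)\ \overset{\pi_5}{\longmapsto}\ (0,1,1,8,8,119,96)\ \overset{\pi_3}{\longmapsto}\ (0,0,0,8,8,119,96),$$
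and $\pi_1$ fixes the last sequence.
\end{ex}

\section{Well-definedness of $\Phi^{(k,l)}$}\label{sec:inf}

Let $\rho_n\to\theta$ with $\rho_n>\theta$, and fix $X$ and $Y>0$. Then for all large $n$,
\begin{equation}\label{eq:lim}
X\geq\rho_nY\iff X>\theta Y .
\end{equation}
For a finitely supported sequence $\la$ of non-negative integers, write $\la^{[n]}=(\la_n,\ldots,\la_1)$. By Proposition~\ref{prop:seq}(1), the ratio $a_{n+1-r}/a_{n-r}$ tends to $\theta_r$ from above as $n\to\infty$ through even values. So \eqref{eq:lim} gives
\begin{equation}\label{eq:Llim}
\la\in\LL^{(k,l)}\iff \la^{[n]}\in\LL_n\ \text{ for all large even }n .
\end{equation}
The maps stabilize in the same way. We regard $m\in\BB_\infty$ as an element of $\BB_n$, with the same multiplicities, as soon as $n$ is large enough.

\begin{lem}\label{lem:lim}
Fix $m$. Then $\Phi_n(m)=\Phi^{(k,l)}(m)^{[n]}$ for all large even $n$, and $\Phi_n(m)=\Phi^{(l,k)}(m)^{[n]}$ for all large odd $n$.
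\end{lem}

By this lemma, \eqref{eq:Llim} and Theorem~\ref{theo:main}(1), the map $\Phi^{(k,l)}$ takes its values in $\LL^{(k,l)}$ and is injective.

Now let $\la\in\LL^{(k,l)}$. For every large even $n$, the multiset $\Phi_n^{-1}(\la^{[n]})$ has sum $(|\la|_o,|\la|_e)$. Only finitely many multisets have this sum, because the $a_i$ with $i\geq1$ are positive and tend to infinity. Hence one multiset $m$ occurs for infinitely many even $n$, and Lemma~\ref{lem:lim} gives $\Phi^{(k,l)}(m)=\la$. This proves Theorem~\ref{theo:main}(2).

\section{Equivalence to the Bousquet-M\'elou--Eriksson recursive bijection}\label{sec:equiv}

\subsection{Equivalence for $\Phi_n$}
For $n\geq2$, let $E_n=t_{n-2}t_{n-4}\cdots$, the product being over positive indices. Its factors commute, so $E_n$ is an involution. The recursive step of \cite{BME2}, as stated in \cite[Section 8.1]{K}, is
$$\Psi_n(\la)=\bigl(\text{the first $n-1$ entries of }E_n(\la),\ \ \la_n-\lo_n(\la_{n-1})\bigr).$$
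Since $E_n$ fixes the last two entries, $\Psi_n$ is a bijection from $\LL_n$ to $\LL_{n-1}\times\Zz$. The recursive bijection is defined by $\Lambda_1(m_1)=(m_1)$ and $\Psi_n(\Lambda_n(m))=(\Lambda_{n-1}(m_2,\ldots,m_n),m_1)$.

In $W_n$, write each factor $\pi_r$ with $r\geq1$ as $t_r\pi_{r-1}$. All toggles to the left of this $t_r$ have index at most $r-2$, so it can be moved to the front. Doing so for increasing $r$ gives
$$W_n=E_nW_{n-1}.$$
Let $x=S_n(m)$ and $\la=\Phi_n(m)=W_n(x)$, so that $E_n(\la)=W_{n-1}(x)$. By \eqref{eq:S}, the first $n-1$ entries of $x$ form $S_{n-1}(m_2,\ldots,m_n)$. Moreover, $\la_n-\lo_n(\la_{n-1})=x_n-\lo_n(x_{n-1})=m_1$. Theorem~\ref{theo:prod} for $n-1$ now gives
\begin{equation}\label{eq:rec}
\Psi_n(\Phi_n(m))=\bigl(\Phi_{n-1}(m_2,\ldots,m_n),\,m_1\bigr).
\end{equation}
As $\Phi_1=\Lambda_1$, this proves Theorem~\ref{theo:main}(3).

\subsection{Equivalence for $\Phi^{(k,l)}$}
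Put $\lo(0)=\hi(0)=0$, and for integers $z>0$ put
$$\lo(z)=\lfloor\theta_1z\rfloor+1,\qquad \hi(z)=\lceil z/\theta_2\rceil-1 .$$
Up to trailing zeros, the map of \cite[Section 8.2]{K} is $\Psi(\la)=(\nu,s)$, where
$$s=\la_1-\lo(\la_2),\qquad \nu_{2j-1}=\la_{2j},\qquad \nu_{2j}=\lo(\la_{2j+2})+\hi(\la_{2j})-\la_{2j+1}\qquad(j\geq1).$$
For fixed $z\geq0$, Proposition~\ref{prop:seq}(1) gives $\lo_r(z)=\lo(z)$ and $\hi_r(z)=\hi(z)$ for all large even $r$. For $z=0$ these hold for every $r\geq1$. Hence $\Psi_n(\la^{[n]})=(\nu^{[n-1]},s)$ for all large even $n$.

Take $\la=\Phi^{(k,l)}(m)$. Then \eqref{eq:rec} and Lemma~\ref{lem:lim} give $\nu=\Phi^{(l,k)}(m_2,m_3,\ldots)$ and $s=m_1$. Since $\Phi^{(k,l)}$ and $\Phi^{(l,k)}$ are bijections, it follows that $\Psi$ is a bijection from $\LL^{(k,l)}$ to $\LL^{(l,k)}\times\Zz$. This proves Theorem~\ref{theo:main}(4).

\appendix

\section{Proof of technical lemmas}

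\subsection{Proof of Lemma \ref{lem:div}}
By \emph{stage} $i$ we mean the insertion of all the parts $\beta_i$; there may be none. Stage $N$ stores nothing and ends with $P=m_N\beta_N=Q_N$. Then $D(P)=0<1=d_{N-1}$, which settles $i=N$.

To each stage $i$ with $1<i<N$, the rules attach one move $M(h,g)$, with $h\leq N$. We have $0\leq d_h<d_g$. This is Proposition~\ref{prop:seq}(2) if $h=g+2$ or $k,l\geq2$. The only other case is $M(2,1)$ with $1$ split, and then $d_1=d_2+d_0>d_2$.

The move adds $d_h$ to $D(P)$, and then subtracts $d_g$ if the result stays non-negative. It therefore preserves the condition
\begin{equation}\label{eq:inv}
0\leq D(P)<d_g .
\end{equation}
The move of the next stage, if that stage has one, is the same move (after rule (c)) or has the form $M(g,g')$ (after rules (a) and (b)). So the bound $d_g$ never decreases from one stage to the next. Since $D(P)=0$ after stage $N$, condition \eqref{eq:inv} holds throughout each stage $i$ with $1<i<N$.

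A stage $j$ stores only parts $\beta_{j-1}$, except that under rule (c) its last move may store one $\beta_{j-2}$. So at the end of stage $i$, the store contains all the parts of $m'$ of index at least $i-1$. It contains nothing else, unless the last move of stage $i$ stored $\beta_{i-2}$. By \eqref{eq:cons}, at that moment
$$Q_i=P\qquad\text{or, in the exceptional case,}\qquad Q_i=P+\beta_{i-2}=P^-+\beta_i,$$
where $P^-$ is the vector just before that last move.

Under rules (a) and (b) we have $Q_i=P$ and $g=i-1$, so \eqref{eq:inv} is the claim. Under rule (c) we have $g=i-2$, and $d_{i-1}=d_{i-2}+d_i$ because $i-1$ is split. So \eqref{eq:inv} places both $D(P)$ and $D(P^-)+d_i$ in $[0,d_{i-1})$. \qed

\subsection{Proof of Lemma \ref{lem:lim}}
Let $n$ be even. Then $\Phi_n$ and $\Phi^{(k,l)}$ use the same vectors $\beta_i$ and the same split indices. The computation of $\Phi^{(k,l)}(m)$ has finitely many non-empty passes and tests finitely many vectors $(X,Y)=P+\beta_h-\beta_g$.

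In every move, the second coordinate $a'_{h-1}-a'_{g-1}$ of $\beta_h-\beta_g$ is positive. Indeed, it equals $1$ for $M(2,1)$, and Proposition~\ref{prop:seq}(2) for $(l,k)$ covers the other moves. Hence the second coordinate of $P$ never decreases, and every tested vector has $Y>0$.

The $j$th pass of $\Phi_n$ has level $N=n-2j+2$. For fixed $j$ and large $n$, this level exceeds every index in $m$, so the case $i=N$ does not arise. The test in this pass is $X\geq(a_N/a_{N-1})Y$, and $a_N/a_{N-1}$ tends to $\theta_1$ from above. By \eqref{eq:lim}, for large $n$ each of the finitely many tests has the same outcome as at level $\infty$. So the two computations agree step by step.

For odd $n$, the vectors and the split indices are those of $\Phi^{(l,k)}$. The ratio $a_N/a_{N-1}$ now tends from above to $k\omega$, which is the constant $\theta_1$ of the pair $(l,k)$. The same argument applies. \qed

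\section{Proof of Propositions}

\subsection{Proof of Proposition \ref{prop:seq}}
The function $F(z)=1-1/(klz)$ is increasing for $z>0$, and its largest fixed point is $\omega\in[\frac12,1)$. For $z>\omega$ we have $\omega<F(z)<z$. So the sequence defined by $z_1=1$ and $z_{r+1}=F(z_r)$ decreases strictly to $\omega$. Since $c_rc_{r+1}=kl$, induction with \eqref{eq:a} gives $a_{r+1}=c_rz_ra_r$ for $r\geq1$. This proves (1).

For $r\geq1$ it follows that $a_{r+1}/a_r>c_r/2$, and so $a_{r+2}/a_r>kl/4\geq1$. This proves (2), the case $r=0$ being clear.

For (3), note that $a'_{r+1}+a'_{r-1}=c_{r+1}a'_r$. Hence, for either parity of $n$, both coordinates of $\beta_i$ satisfy $w_{i+1}+w_{i-1}=c_{N-i}w_i$. The sequences $D_N(\beta_i)$ and $a_{N-i}$ thus satisfy the same recurrence in $i$. They agree at $i=0$ and $i=1$, so they are equal. \qed

\subsection{Proof of Proposition \ref{prop:pass}}
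We show by induction on $r=1,\ldots,N$ that, with $i=N+1-r$,
\begin{equation}\label{eq:ind}
Q_{i+1}+m_i\beta_i=x_r\beta_i-x_{r-1}\beta_{i-1}.
\end{equation}
For $r=1$ both sides equal $m_N\beta_N$. Assume \eqref{eq:ind} for some $r<N$. Then $Q_i=x_r\beta_i-z\beta_{i-1}$, where $z=x_{r-1}+m'_{N-r}$. Since $d_i=a_{r-1}$ and $d_{i-1}=a_r$, Lemma~\ref{lem:div} reads $0\leq a_{r-1}x_r-a_rz<a_r$. This says that $z=\hi_{r-1}(x_r)$, that is,
\begin{equation}\label{eq:mprime}
m'_{N-r}=\hi_{r-1}(x_r)-x_{r-1}.
\end{equation}
By \eqref{eq:beta} we have $\beta_i=c_r\beta_{i-1}-\beta_{i-2}$. Substituting this and using \eqref{eq:round}, we get
$$Q_i=\bigl(c_rx_r-\hi_{r-1}(x_r)\bigr)\beta_{i-1}-x_r\beta_{i-2}=\lo_{r+1}(x_r)\,\beta_{i-1}-x_r\beta_{i-2}.$$
Adding $m_{i-1}\beta_{i-1}$ and using \eqref{eq:S} gives \eqref{eq:ind} for $r+1$.

By \eqref{eq:cons}, the final vector of the pass is $Q_2+m_1\beta_1$. By \eqref{eq:ind} for $r=N$, it equals $x_N\beta_1-x_{N-1}\beta_0=(x_N,x_{N-1})$.

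Finally, let $y=S_{N-2}(m')$. For $1\leq r\leq N-2$, equations \eqref{eq:S} and \eqref{eq:mprime} give
$$y_r=\lo_r(y_{r-1})+m'_{N-1-r}=\lo_r(y_{r-1})+\hi_r(x_{r+1})-x_r .$$
So, for $r=1,\ldots,N-2$ in turn, $t_r$ sends $(y_1,\ldots,y_{r-1},x_r,\ldots,x_N)$ to $(y_1,\ldots,y_r,x_{r+1},\ldots,x_N)$. Therefore $\pi_{N-2}(x)=(y,x_{N-1},x_N)$. \qed

\end{document}
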